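\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BS}{\texttt{BS}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\prf}{\noindent\textbf{Proof.}~}
\newcommand{\eop}{\hfill $\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Multisections of Very General Brauer-Severi Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a division algebra over $\CC(x,y)$ whose ramification curve is a very general plane curve of degree $d\geq 80$. Its Brauer-Severi fibration is unirational exactly when it has a rational multisection. We show that every multisection of degree at most $\sqrt d/9$ is of general type, and that the same holds for all maximal subfields and all abelian splitting fields of $\Sigma$. Moreover, we give an obstruction valid in every degree: a multisection of degree $N$ that is not of general type has a ramification divisor of degree at least $Nd^2/900$. This bound is optimal up to the constant. These results go beyond the theorem of Diller, Ji and Riedl on rational multisections of degree two in conic bundles.
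\end{abstract}

\section{Introduction}
Let $K$ be the function field of the complex projective plane and let $\Sigma$ be a central division algebra over $K$ of degree $n\geq 2$. A sheaf of orders $A$ in $\Sigma$ has a \emph{Brauer-Severi scheme} $\BS(A)$, which parametrizes its $n$-dimensional trace preserving representations together with a cyclic vector \cite{Artin,VdB}. It comes with a projective morphism
$$\pi:\BS(A)\rightarrow\PP^2$$
whose fibers over the Azumaya locus are copies of $\PP^{n-1}$. Bocklandt, Symens and Van de Weyer \cite{BSV} proposed to view this construction, for Cayley-Hamilton smooth orders, as a hyper-desingularization, and studied its flat locus and its fibers. We are concerned with the birational geometry of the resulting variety. Let $X$ be the component of $\BS(A)$ that dominates the plane. It is rationally connected, and its birational type depends only on $\Sigma$.

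We consider algebras that ramify exactly along a smooth curve $\Delta$ of degree $d$. By a theorem of Le Bruyn \cite{LB}, they have smooth models. A \emph{multisection} is an irreducible surface in $X$ that dominates $\PP^2$, and $X$ is unirational if and only if it has a rational multisection. For $n=2$, Iskovskikh conjectured that there is none when $\Delta$ is sufficiently general of large degree, see \cite{DJR}. This would give a rationally connected complex variety that is not unirational. Koll\'ar \cite{Kollar} excluded double sections whose branch curve has small degree. Diller, Ji and Riedl \cite{DJR} then proved that for $n=2$ and $\Delta$ very general of degree at least $18$ there is no rational multisection of degree two. For certain Fano varieties, restrictions on rational surfaces were found in \cite{BeS,BeR}, and restrictions on rationally connected double covers in \cite{Pu}.

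We treat every $n$, and multisections of any degree with arbitrary singularities. Let $\Delta$ be very general of degree $d\geq 80$. Take a multisection of degree $N$ that is not of general type, and let $b$ be the degree of the ramification divisor of its normalization over $\PP^2$. We prove that
$$N>\frac{\sqrt d}{9},\qquad N\geq 2n,\qquad b\geq\frac{Nd^2}{900},$$
and that its monodromy group is not abelian. The first inequality extends the nonexistence theorem of \cite{DJR} from degree two to any prescribed degree. The third has no restriction on $N$. It shows, for instance, that no dominant morphism from a del Pezzo, toric, K3 or abelian surface to the plane lifts rationally to $X$. For $N=n=2$ the bound on $d$ in \cite{DJR} is better than ours.

As in \cite{DJR}, the generality of $\Delta$ enters by applying Chen's hyperbolicity inequality to the branch curve. We combine this with a count of vanishing cycles, which replaces the explicit resolution of double covers. We then use the Hodge index theorem in two ways. The first is in the spirit of Nori's weak Lefschetz theorem \cite{Nori}. The second uses the curve along which two sheets of a cover meet, as Kulikov did for generic covers \cite{Kulikov}.

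Section \ref{prelims} collects the background. Section \ref{covers} bounds the singularities of a cover of the plane that is not of general type, and Section \ref{preimage} applies these bounds to the preimage of $\Delta$. The lower bounds for $b$ and for $N$ are proved in Sections \ref{genus} and \ref{degree}. In Section \ref{fibration} we return to the Brauer-Severi fibration.

We do not prove Iskovskikh's conjecture: rational multisections for which both $N$ and $b/N$ are large are not excluded. The preprint \cite{Maguire} asserts that the conjectured examples do not exist. Our results are unconditional and compatible with either outcome.

\section{Preliminaries}\label{prelims}
We first fix our notation for covers of the plane. We then recall what is needed about splitting fields and about very general curves.

\subsection{Definitions and Notations}
\begin{defn}
Let $F$ be an extension of $K$ of finite degree $N\geq 2$.
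\begin{itemize}
\item The \emph{cover} associated with $F$ is the normalization $f:Y\rightarrow\PP^2$ of the plane in $F$. On any surface mapping to $\PP^2$, the pullback of a line is denoted by $L$.
\item For an irreducible curve $C\subset Y$, let $e_C$ be the ramification index of $f$ along $C$ and let $g_C$ be its geometric genus. We put
$$R=\sum_C(e_C-1)C,\qquad b=R\cdot L.$$
\item $F$ is \emph{of general type} if a resolution of $Y$ is.
\item We put $D=f^*\Delta$. A \emph{branch} of a curve is an analytically irreducible germ of it at some point. For a branch $a$ of $D$, we write $e_a$ for its multiplicity in $D$ and $n_a$ for its degree over $\Delta$. A branch or component of $D$ is \emph{unramified} if its multiplicity is $1$.
\end{itemize}
\end{defn}
The preimage of a general line has genus $b/2-N+1$, so $b>0$. If $F$ is not of general type, then neither is any intermediate field.

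On normal surfaces we use Mumford's intersection product \cite{Mumford}. It satisfies the projection formula and the Hodge index theorem. Distinct branches $a,a'$ at the same point have a local intersection number $a\cdot a'\geq 0$. The product of two divisors without common components is the sum of such local numbers.

\subsection{Splitting Fields}
Taking the residue along $\Delta$ identifies the Brauer group of $\PP^2\setminus\Delta$ with the group of characters of finite order of $\pi_1(\Delta)$, see \cite{AM}. Let $\xi$ be the character of $\Sigma$. Its order is $n$, because period and index agree over $K$ \cite{dJ}. Let $\Delta_\xi\rightarrow\Delta$ be the corresponding connected \'etale $\mu_n$-cover.

\begin{lemma}\label{split}
If $F$ splits $\Sigma$, then the normalization of every unramified component of $D$ maps to $\Delta_\xi$ over $\Delta$.
\end{lemma}
\prf
The residue of $\Sigma\otimes_KF$ along a component $C$ of $D$ is $e_C$ times the pullback of $\xi$, and it must vanish.
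\eop

\subsection{Very General Curves}
The following theorem is due to Chen \cite[Theorem 1.7]{Chen}; see also \cite[Corollary 4]{PR}. It is stated there for maps that are birational onto their image, and the general case follows by the Riemann-Hurwitz formula.

\begin{theorem}\label{chen}
Let $\Delta$ be a very general plane curve of degree $d\geq 5$. Let $h$ be a nonconstant map from a smooth projective curve of genus $g$ to $\PP^2$ whose image is not $\Delta$. Then
$$2g-2+\#h^{-1}(\Delta)\geq(d-4)\deg h^*\cO(1).$$
\end{theorem}
For the rest of the paper, $\Delta$ is a smooth curve of degree $d\geq 80$ for which this inequality holds. No other generality assumption is used.

\section{Covers That Are Not of General Type}\label{covers}
In this section we show that the genera of the ramification curves and the number of vanishing cycles are at most linear in $b$.

\begin{lemma}\label{linear}
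Suppose $F$ is not of general type. Let $\tilde Y$ be the minimal resolution of $Y$ and let $M\sim K_{\tilde Y}+3L$ be the Jacobian divisor of $\tilde Y\rightarrow\PP^2$. Then $M$ is nef, and
$$M^2\leq 6b,\qquad\sum_C(e_C-1)(2g_C-2)\leq 9b,\qquad\chit(Y)\leq 12b+3N.$$
\end{lemma}
\prf
The divisor $M$ is the strict transform of $R$ plus an effective exceptional divisor containing every exceptional curve. In particular $M\cdot L=b$. On exceptional curves $M$ has the same degree as $K_{\tilde Y}$, which is nonnegative. Any other curve $C$ with $M\cdot C<0$ would have $C^2<0$ and $K_{\tilde Y}\cdot C<-3$, contradicting adjunction. So $M$ is nef. If $M^2>2M\cdot 3L$, then $M-3L$ is big by Siu's criterion \cite[Theorem 2.2.15]{Laz}. Hence $M^2\leq 6b$.

Let $\tilde C$ be the strict transform of a component $C$ of $R$. Then $(e_C-1)\tilde C^2\leq M\cdot\tilde C$, so adjunction gives
$$(e_C-1)(2g_C-2)\leq e_C\,M\cdot\tilde C-3(e_C-1)L\cdot C.$$
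As $e_C\leq 2(e_C-1)$, the sum over all such $C$ is at most $2M^2-3b\leq 9b$.

Let $E_q$ be the reduced exceptional divisor over a singular point $q$ of $Y$. Then
$$1-\chit(E_q)\leq 2p_a(E_q)-1=1+(K_{\tilde Y}+E_q)\cdot E_q\leq M\cdot E_q.$$
Summing over $q$ gives $\chit(Y)\leq\chit(\tilde Y)+M^2$. Since $K_{\tilde Y}^2=M^2-6b+9N$, Noether's formula yields
$$\chit(Y)\leq 12\chi(\cO_{\tilde Y})+6b-9N.$$
It remains to check that $\chi(\cO_{\tilde Y})\leq N+b/2$. This is clear if $p_g\leq 1$. Otherwise $\tilde Y$ has Kodaira dimension one, and a general canonical divisor contains at least $p_g-1$ general fibers of its elliptic fibration. Each has $L$-degree at least $2$. So $2(p_g-1)\leq K_{\tilde Y}\cdot L=b-3N$, which suffices.
\eop

Every curve satisfies $2g_C-2\geq-2$, and $\sum(e_C-1)\leq b$. The components of $D$ therefore satisfy
\begin{equation}\label{ramgenus}
\sum_{C\subset D}(e_C-1)(2g_C-2)\leq 11b.
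\end{equation}

For $q\in Y$, let $n_q$ be the local degree of $f$. For a branch $\beta$ of $R$ at $q$, let $\varepsilon_\beta$ be its coefficient in $R$. Let $m_\beta$ be the order of vanishing, on the normalization of $\beta$, of the equation of a general line through $f(q)$. Put
$$\mu_q=1-n_q+\sum_\beta\varepsilon_\beta m_\beta.$$
This number is zero for all but finitely many $q$.

\begin{lemma}\label{milnor}
We have $\mu_q\geq 0$. If $F$ is not of general type, then $\sum_q\mu_q\leq 14b$.
\end{lemma}
\prf
Take a small disc on a general line passing near $f(q)$. The meridians on this disc generate the local fundamental group of the complement of the branch curve. As $Y$ is normal, the preimage of the disc near $q$ is therefore connected. Its Euler characteristic is $1-\mu_q$, so $\mu_q\geq 0$.

Integrating $q\mapsto 1-n_q+\sum_\beta\varepsilon_\beta$ with respect to the Euler characteristic gives
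$$\sum_q\Big(1-n_q+\sum_\beta\varepsilon_\beta\Big)=\chit(Y)-3N-\sum_C(e_C-1)(2g_C-2).$$
Now project the normalization of $C$ to $\PP^1$ from a general point of the plane. The Riemann-Hurwitz formula gives $\sum_{\beta\subset C}(m_\beta-1)\leq 2g_C-2+2L\cdot C$. Multiplying by $e_C-1$ and adding, we find
$$\sum_q\mu_q\leq\chit(Y)-3N+2b\leq 14b.$$
\eop

\section{The Preimage of the Ramification Curve}\label{preimage}
The divisors $R$ and $D$ have intersection number $db$. We show that almost all of it comes from ramification of the normalization of $D$ over $\Delta$. For an unramified branch $a$ of $D$, put
$$j(a)=R\cdot a-(n_a-1).$$

\begin{theorem}\label{key}
Suppose $F$ is not of general type, and let $a$ run over the unramified branches of $D$.
\begin{itemize}
\item[(i)] We have $j(a)\geq a\cdot(D-a)\geq 0$ and $\sum_aj(a)\leq 54b$.
\item[(ii)] There are at most $27b$ points at which $D$ has more than one branch.
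\item[(iii)] We have $\sum_a(n_a-1)\geq(d-76)b$.
\end{itemize}
\end{theorem}
\prf
Let $R'$ be the part of $R$ that does not lie over $\Delta$. Fix $q\in D$ and choose coordinates $(s,t)$ at $f(q)$ with $\Delta=\{t=0\}$. For any branch $a$ of $D$ at $q$, ramified or not, put $i(a)=R'\cdot a-(n_a-1)$. We claim that
\begin{equation}\label{adj}
i(a)\geq\sum_{a'\neq a}a\cdot a'.
\end{equation}
The form $\eta=f^*(ds\wedge dt/t)$ has divisor $R'-D_{\mathrm{red}}$. Its residue along $a$ is $\pm e_a\,ds$, which vanishes to order $n_a-1$ on the normalization of $a$. Let $\tilde a$ be the strict transform of $a$ in $\tilde Y$. By adjunction, $n_a-1$ is at most the local intersection number of $\tilde a$ with $\mathrm{div}_{\tilde Y}(\eta)+\tilde a$. The discrepancies of the minimal resolution are nonpositive, so this divisor is at most the Mumford pullback of $R'-D_{\mathrm{red}}+a$. This proves (\ref{adj}).

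Let $r_q$ be the number of branches of $D$ at $q$. Put
$$\tau_q=\sum_\beta\varepsilon_\beta(\beta\cdot D-m_\beta)\geq 0,$$
where $\beta$ runs over the branches of $R'$ at $q$. As $n_q=\sum_ae_an_a$ and $m_a=n_a$, the definition of $\mu_q$ gives
\begin{equation}\label{local}
(R'\cdot D)_q=\tau_q+\mu_q-1+\sum_an_a.
\end{equation}
Consequently $\sum_ae_ai(a)\leq\tau_q+\mu_q+r_q-1$.

To bound $r_q$, consider the Milnor fiber $\{t=c\}$ of $D$ at $q$. It is an $n_q$-sheeted cover of a disc with total branching $(R'\cdot D)_q$. By (\ref{local}), its Euler characteristic is at least $1-\tau_q-\mu_q$. Since $Y$ is locally irreducible, the monodromy permutes the components of this fiber transitively. It also preserves the set of boundary circles near each branch $a$. Thus every component has at least $r_q$ boundary circles. If $r_q\geq 2$, the Euler characteristic is therefore at most $2-r_q$. In all cases we obtain
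$$r_q-1\leq\tau_q+\mu_q.$$

Theorem \ref{chen}, applied to the components of $R'$, and Lemma \ref{linear} give
$$\sum_q\tau_q\leq\sum_{C\not\subset D}(e_C-1)(2g_C-2+4L\cdot C)\leq 13b.$$
Here we used that the components of $D$ have $g_C\geq 1$. By Lemma \ref{milnor}, $\sum_{q\in D}(\tau_q+\mu_q)\leq 27b$. This proves (ii), and also
$$I:=\sum_{\text{all }a}e_ai(a)\leq 54b.$$

For unramified $a$ we have $j(a)=i(a)+\sum_{a'\neq a}(e_{a'}-1)\,a\cdot a'$. So (\ref{adj}) gives $j(a)\geq a\cdot(D-a)$. Applied to the ramified branches $a'$, it also gives $\sum_aj(a)\leq I$. This proves (i).

Finally, let $C$ be a ramified component of $D$, of degree $k_C$ over $\Delta$. Then $C\cdot D=k_Cd^2$ and $2g_C-2=k_Cd(d-3)+\sum_{a\subset C}(n_a-1)$. Therefore
$$(e_C-1)\,C\cdot D+e_C\sum_{a\subset C}(n_a-1)\leq 2(e_C-1)(2g_C-2).$$
The sum in (iii) is obtained from $R\cdot D-I$ by subtracting the left-hand side for each such $C$. By (\ref{ramgenus}), it is at least $db-54b-22b$.
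\eop

This already settles two kinds of splitting fields.

\begin{cor}\label{etale}
Suppose that the normalization of every unramified component of $D$ is \'etale over $\Delta$. Then $F$ is of general type. In particular, every maximal subfield of $\Sigma$ and every finite abelian extension of $K$ that splits $\Sigma$ is of general type.
\end{cor}
\prf
The first assertion follows from Theorem \ref{key}(iii). A maximal subfield has degree $n$, so by Lemma \ref{split} each unramified component of $D$ has normalization $\Delta_\xi$.

Let $F$ be an abelian splitting field. If it is ramified along $\Delta$, there are no unramified components and we are done. Otherwise $\xi$ is a character of the decomposition group of $\Delta$, by Lemma \ref{split}. It extends to a character $\psi$ of $\mathrm{Gal}(F/K)$. In the cyclic subcover defined by $\psi$, every component over $\Delta$ has normalization $\Delta_\xi$. So this subcover is of general type, and hence so is $F$.
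\eop

\section{The Ramification of a Splitting Field}\label{genus}
We now compare Theorem \ref{key}(i) with a lower bound coming from the Hodge index theorem. This requires some notation on the Galois closure, which will also serve in the next section.

Let $W\rightarrow\PP^2$ be the Galois closure of $f$, with group $G$. Let $\Omega$ be the set of the $N$ morphisms $x:W\rightarrow Y$ over $\PP^2$. We write $\langle\ ,\ \rangle$ for the intersection product on $W$ divided by $|G|$, so that $\langle L,L\rangle=1$. For a divisor $B$ with complex coefficients and $\langle B,L\rangle=0$, put
$$\|B\|^2=-\langle B,\overline B\rangle\geq 0.$$

The pullback of $\Delta$ to $W$ is $D_1+\dots+D_\ell$, where the $D_i$ are distinct irreducible curves, all taken with the same multiplicity $e_W$. They are permuted transitively by $G$. We say that $x\in\Omega$ is \emph{unramified along $D_i$} if $x(D_i)$ is an unramified component of $D$.

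Let $u$ be a function on $\{D_1,\dots,D_\ell\}$, with average $\av(u)$. Put
$$D_u=\sum_iu(D_i)D_i,\qquad D_u^0=D_u-\av(u)\,dL,$$
$$\cE(u)=\sum_{i<k}|u(D_i)-u(D_k)|^2\langle D_i,D_k\rangle.$$
Then $\langle D_u^0,L\rangle=0$. From $\sum D_i\sim dL$ we get $\langle D_u,\overline{D_u}\rangle=d^2\av(|u|^2)-\cE(u)$. Hence
\begin{equation}\label{energy}
\cE(u)=\|D_u^0\|^2+d^2\big(\av(|u|^2)-|\av(u)|^2\big),
\end{equation}
and both terms on the right are nonnegative.

A \emph{crossing} is an unordered pair $\{\beta,\gamma\}$ of distinct branches of $\bigcup D_i$ at the same point. We give it the weight $\lambda(\beta,\gamma)=e_W^2(\beta\cdot\gamma)/|G|$, so that
$$\cE(u)=\sum_{\{\beta,\gamma\}}\lambda(\beta,\gamma)\,|u(\beta)-u(\gamma)|^2.$$
Let $\nu(\beta,\gamma)$ be the number of $x\in\Omega$ for which the branches $x\beta$ and $x\gamma$ of $D$ are distinct and not both ramified.

\begin{lemma}\label{crossings}
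If $F$ is not of general type, then $\sum_{\{\beta,\gamma\}}\lambda(\beta,\gamma)\nu(\beta,\gamma)\leq 54b$.
\end{lemma}
\prf
Let $a,a'$ be distinct branches of $D$ at one point and let $x\in\Omega$. By the projection formula, the crossings that $x$ maps to $\{a,a'\}$ have total weight $e_ae_{a'}(a\cdot a')/N$. The sum in question is therefore at most $\sum a\cdot(D-a)$, taken over the unramified $a$. Now apply Theorem \ref{key}(i).
\eop

\begin{theorem}\label{slope}
If $F$ splits $\Sigma$ and is not of general type, then
$$b\geq\frac{Nd^2}{900}.$$
\end{theorem}
\prf
Let $N_0$ be the number of $x\in\Omega$ that are unramified along $D_1$. It is positive by Theorem \ref{key}(iii). Using Lemma \ref{split}, choose a map $\sigma$ to $\Delta_\xi$ from the normalization of each unramified component of $D$. If $x$ and $y$ are both unramified along $D_i$, define $u_{xy}(D_i)\in\mu_n$ by the condition that
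$$\sigma\circ x=u_{xy}(D_i)\cdot(\sigma\circ y)$$
on the normalization of $D_i$. Otherwise put $u_{xy}(D_i)=0$.

We first bound $\sum_{x,y}\cE(u_{xy})$ from above. Given a crossing $\{\beta,\gamma\}$, trivialize $\Delta_\xi$ near the point of $\Delta$ below it. Then $\sigma$ assigns a root of unity to each unramified branch of $D$ over that point. Assign $0$ to the ramified ones, and let $v_\beta(x)$ be the number assigned to $x\beta$. In the standard Hermitian norm on $\CC^\Omega$,
$$|v_\beta|^2=|v_\gamma|^2=N_0,\qquad|v_\beta-v_\gamma|^2\leq 4\nu(\beta,\gamma).$$
As $u_{xy}(\beta)=v_\beta(x)\overline{v_\beta(y)}$, we have
$$\sum_{x,y}|u_{xy}(\beta)-u_{xy}(\gamma)|^2=2\big(N_0^2-|(v_\beta,v_\gamma)|^2\big)\leq 2N_0|v_\beta-v_\gamma|^2.$$
Lemma \ref{crossings} now gives
\begin{equation}\label{upper}
\sum_{x,y}\cE(u_{xy})\leq 432N_0b.
\end{equation}

Next we study the matrix $Q=(\av(u_{xy}))_{x,y}$. Fix a map $\sigma_1$ from the normalization of $D_1$ to $\Delta_\xi$ over $\Delta$. Define $v\in\CC^\Omega$ by $\sigma\circ x=v(x)\sigma_1$ if $x$ is unramified along $D_1$, and $v(x)=0$ otherwise. Let $G$ act on $\CC^\Omega$ by $(gv)(x)=v(x\circ g)$. The stabilizer $H$ of $D_1$ acts on $v$ through the character $\xi$, and
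$$Q=\frac1{|G|}\sum_{g\in G}(gv)(gv)^*.$$
Thus $Q$ is positive semidefinite, commutes with $G$ and has trace $N_0$.

Suppose that a nonzero eigenvalue of $Q$ is simple. Then $G$ acts on its eigenline by a character $\psi$. This line is not orthogonal to $v$, so $\psi|_H=\xi$. Since $\psi$ occurs in $\CC^\Omega$, it is trivial on the stabilizers of the points of $\Omega$. It therefore defines a nontrivial cyclic subextension of $F$, in which every component over $\Delta$ has normalization $\Delta_\xi$. This contradicts Corollary \ref{etale}.

It follows that every eigenvalue of $Q$ is at most $N_0/2$, so $\mathrm{tr}(Q^2)\leq N_0^2/2$. By (\ref{energy}),
$$\sum_{x,y}\cE(u_{xy})\geq d^2\big(N_0^2-\mathrm{tr}(Q^2)\big)\geq d^2N_0^2/2.$$
Comparison with (\ref{upper}) gives $N_0d^2\leq 864b$.

It remains to count the ramified sheets. We have $N-N_0=\sum e_Ck_C$, where $C$ runs over the ramified components of $D$ and $k_C$ is the degree of $C$ over $\Delta$. As $2g_C-2\geq k_Cd(d-3)$, inequality (\ref{ramgenus}) gives $(N-N_0)d(d-3)\leq 22b$. Hence $(N-N_0)d^2\leq 23b$, and altogether $Nd^2\leq 887b$.
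\eop

\textbf{Remark.} The bound is optimal up to the constant. Project $\Delta$ to $\PP^1$ from a general point of the plane, and let $T\rightarrow\PP^1$ be the Galois closure of $\Delta_\xi\rightarrow\PP^1$. The compositum $F=K\cdot\CC(T)$ is the function field of the projective line over $\CC(T)$. On this line all residues of $\Sigma\otimes_KF$ vanish. So its class is constant, and it is trivial by Tsen's theorem. This ruled splitting field is branched with index two along $d(d-1)$ tangent lines, and has $b=Nd(d-1)/2$.

\section{The Degree of a Splitting Field}\label{degree}
Theorem \ref{slope} does not bound $N$, since rational covers of a fixed degree can have arbitrarily large $b$. To bound $N$, we show that the way in which the sheets are joined is approximately the same along $\Delta$ as it is on average.

For distinct $x,y\in\Omega$, let $R_{xy}$ be the sum of the irreducible curves of $W$ on which $x$ and $y$ agree, each weighted by the ramification index of $x$ along it. Near a general point of a component of $R$, the cover $f$ has the form $(s,z)\mapsto(s,z^e)$. This shows that
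$$R_{xy}=R_{yx},\qquad\sum_{y\neq x}R_{xy}=x^*R.$$
The numbers
$$p_{xy}=\frac Nb\langle R_{xy},L\rangle$$
are therefore nonnegative, symmetric and $G$-invariant, with $\sum_{y\neq x}p_{xy}=1$.

\begin{lemma}\label{equi}
Suppose $F$ is not of general type. Let $B_{xy}$ be divisors on $W$ with real coefficients and $\langle B_{xy},L\rangle=0$. Then
$$\Big(\sum_{x\neq y}\langle R_{xy}-p_{xy}\,x^*R,\,B_{xy}\rangle\Big)^2\leq 18b\sum_{x\neq y}\|B_{xy}\|^2.$$
\end{lemma}
\prf
We lift $x^*R$ and $R_{xy}$ to a surface on which their intersection numbers are linear in $b$.

\textbf{A. A nef lift of $R$.} Let $P\rightarrow\PP^2$ be the blow-up of a general point, with exceptional curve $\Theta$ and ruling $P\rightarrow\PP^1$. Then $-K_{P/\PP^1}\sim L+\Theta$. Put $Y'=\tilde Y\times_{\PP^2}P$. Semistable reduction gives a finite cover $T\rightarrow\PP^1$, of degree $k$ say, and a smooth projective surface $\cC\rightarrow T$ with reduced nodal fibers, birational to $Y'\times_{\PP^1}T$. It comes with a $T$-morphism
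$$\varphi:\cC\rightarrow P_T=P\times_{\PP^1}T.$$
Blowing down a $(-1)$-curve in a fiber preserves semistability, so we may assume that $\varphi$ contracts none.

Write $\omega=K_{\cC/T}$, and let $M'\sim\omega+L+\Theta$ be the Jacobian divisor of $\varphi$. Its horizontal components lie over $R$. Its vertical components are contracted by $\varphi$, because the fibers are reduced. Hence $L+\Theta$ has nonnegative degree on every component of $M'$.

We claim that $M'$ is nef. A curve $C$ with $M'\cdot C<0$ would be a component of $M'$ with $C^2<0$ and $\omega\cdot C<0$. For vertical $C$ this makes $C$ a contracted $(-1)$-curve. For horizontal $C$, adjunction and the Riemann-Hurwitz formula give $\omega\cdot C+C^2\geq 0$. Both cases are impossible.

Let $Y''$ be the normalization of $Y'\times_{\PP^1}T$, and let $M''$ be the pullback to it of the divisor $M$ of Lemma \ref{linear}. The Jacobian divisor of $Y''\rightarrow P_T$ is $M''$ minus the conductor. Since $\cC$ is smooth, the chain rule shows that the order of $M'$ along the valuation of any curve of $Y''$ is at most the order of this Jacobian. Thus $H^0(\cC,mM')\subset H^0(Y'',mM'')$ for all $m\geq 1$. Both divisors are nef, so
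$$M'^2\leq M''^2=kM^2\leq 6kb.$$

\textbf{B. A lift of $R_{xy}$.} Regard $\cC\times_T\cC$ as a family of nodal curves over its first factor. Knudsen's stabilization \cite[Theorem 2.4]{Knudsen} of the diagonal section gives a family of nodal curves $\cC_2\rightarrow\cC$ with a birational morphism to $\cC\times_T\cC$. The diagonal lifts to a section $\delta$ in the smooth locus of this family, with conormal bundle $\cO(\omega)$. Explicitly, at a node with coordinates $(s,t)$ and $(s',t')$ on the two factors, a fiber coordinate $z$ along $\delta$ is given by $s'=s(1+z)$ and $t'=t/(1+z)$.

The preimage of a general line in $W$ is irreducible, so $\CC(W)$ and $\CC(T)$ are linearly disjoint over $\CC(\PP^1)$. Let $\hat W$ be a smooth projective model of their compositum. We choose it so that it maps to $W$, each $x\in\Omega$ induces a morphism $\hat x:\hat W\rightarrow\cC$, and each $(\hat x,\hat y)$ lifts to $\cC_2$. On $\hat W$ we write $\langle\ ,\ \rangle$ for the intersection product divided by $k|G|$. Put
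$$M_x=\hat x^*M',\qquad Z_{xy}=(\hat x,\hat y)^*\delta\quad(x\neq y).$$
Then $M_x$ is nef and $\langle M_x,M_x\rangle\leq 6b/N$. We claim that
\begin{equation}\label{sumZ}
\sum_{y\neq x}Z_{xy}\leq M_x.
\end{equation}

Let $\cO$ be the completed local ring of a prime divisor of $\hat W$, and pull back the family $\cC_2$ to $\cO$ by $\hat x$. Its completion along $\delta$ is given by $\cO[[z]]$. The $y$ for which $Z_{xy}$ contains the given prime divisor define distinct nonzero elements $z_y$ of the maximal ideal of $\cO$. The coefficient of that divisor in $Z_{xy}$ is $\mathrm{ord}(z_y)$.

In a fiber coordinate on $P_T$ centered at $\varphi\circ\hat x$, the map $\varphi$ becomes a power series $\Phi\in\cO[[z]]$. It vanishes at $0$ and at every $z_y$, so it is divisible by $z\prod_y(z-z_y)$. Hence $\mathrm{ord}\,\Phi'(0)\geq\sum_y\mathrm{ord}(z_y)$. The left-hand side is the coefficient in $M_x$, which proves (\ref{sumZ}).

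In particular, $L+\Theta$ is nonnegative on every component of $Z_{xy}$. As $\delta$ has normal bundle $\cO(-\omega)$, we obtain
\begin{equation}\label{selfZ}
-\langle Z_{xy},Z_{xy}\rangle=\langle\hat x^*\omega,Z_{xy}\rangle\leq\langle M_x,Z_{xy}\rangle.
\end{equation}

\textbf{C. The index theorem.} The vertical components of $M_x$ and $Z_{xy}$ are contracted in $W$. Along their horizontal components, $\hat W\rightarrow W$ is generically \'etale. So the direct images of $M_x$ and $Z_{xy}$ in $W$ are $k\,x^*R$ and $kR_{xy}$. The divisor $V_{xy}=Z_{xy}-p_{xy}M_x$ is therefore orthogonal to $L$. By (\ref{selfZ}), and because $0\leq p_{xy}\leq 1$,
$$-\langle V_{xy},V_{xy}\rangle\leq 3\langle M_x,Z_{xy}\rangle.$$
By (\ref{sumZ}), the sum over all $x\neq y$ is at most $3\sum_x\langle M_x,M_x\rangle\leq 18b$. The lemma now follows from the Cauchy-Schwarz inequality on $L^\perp$, applied to the $V_{xy}$ and the Mumford pullbacks of the $B_{xy}$.
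\eop

We can now prove an irreducibility theorem in which no algebra appears.

\begin{theorem}\label{irreducible}
Suppose $F$ is not of general type and $81N^2\leq d$. Let $\Delta'\rightarrow\Delta$ be any connected finite \'etale Galois cover. Then $D$ is reduced and $D\times_\Delta\Delta'$ is irreducible.
\end{theorem}
\prf
We use induction on $N$, the statement being trivial for $F=K$.

For each $i$ we define an equivalence relation $\sim_i$ on $\Omega$. Choose a general point $w\in D_i$ and a point $p'\in\Delta'$ with the same image in $\Delta$. Put $x\sim_iy$ if $(x(w),p')$ and $(y(w),p')$ lie on the same irreducible component of $D\times_\Delta\Delta'$. As $\Delta'$ is Galois over $\Delta$, the choices do not matter. Define $u_{xy}(D_i)=1$ if $x$ is unramified along $D_i$ and $x\not\sim_iy$, and $u_{xy}(D_i)=0$ otherwise. We will estimate
$$S=\sum_{x\neq y}p_{xy}\langle x^*R,D_{u_{xy}}\rangle$$
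from both sides.

Consider a crossing $\{\beta,\gamma\}$ and choose a local section of $\Delta'$ at the point of $\Delta$ below it. Each branch of $D$ over that point then determines a component of $D\times_\Delta\Delta'$. So $u_{xy}(\beta)$ depends only on $x\beta$ and $y\beta$. It is also unchanged when a ramified branch is replaced by another ramified branch. Hence $u_{xy}(\beta)\neq u_{xy}(\gamma)$ for at most $2N\nu(\beta,\gamma)$ pairs $(x,y)$. By (\ref{energy}) and Lemma \ref{crossings},
\begin{equation}\label{norms}
\sum_{x\neq y}\|D^0_{u_{xy}}\|^2\leq 108Nb.
\end{equation}

Suppose $u_{xy}(\beta)=1$ for a branch $\beta$ at a point $w$ of $R_{xy}$. Then $x\beta$ is unramified, so $\beta$ is not contained in $x^*R$. Moreover, $x\beta$ and $y\beta$ are distinct branches of $D$ at the point $x(w)=y(w)$. Since $\sum_yR_{xy}=x^*R$, the projection formula bounds $\sum\langle R_{xy},D_{u_{xy}}\rangle$ by $\sum R\cdot a$, where $a$ runs over the unramified branches at the points where $D$ has several branches. At each such point $\sum(n_a-1)\leq N-2$. So Theorem \ref{key}(i) and (ii) give
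$$\sum_{x\neq y}\langle R_{xy},D_{u_{xy}}\rangle\leq 54b+27b(N-2)=27Nb.$$
The divisor $R_{xy}-p_{xy}\,x^*R$ is orthogonal to $L$, so it has the same product with $D_{u_{xy}}$ as with $D^0_{u_{xy}}$. Lemma \ref{equi} and (\ref{norms}) thus give, for $N\geq 2$,
\begin{equation}\label{Supper}
S\leq 27Nb+\sqrt{1944N}\,b\leq 59Nb.
\end{equation}

For the lower bound, let $\Omega_0$ be the set of $x$ that are unramified along $D_1$. For $x\in\Omega_0$ put $m(x)=\ell\langle x^*R,D_1\rangle\geq 0$. By $G$-invariance,
$$S=\sum_{x\in\Omega_0}m(x)\sum_{y\not\sim_1x}p_{xy}.$$
The number $m(x)$ depends only on the component $x(D_1)$, so it is constant on the classes of $\sim_1$. The sum of the $m(x)$ is the intersection number of $R$ with the unramified part of $D$. This is at least $(d-76)b$ by Theorem \ref{key}(i) and (iii). So there is a class $\Lambda\subset\Omega_0$ on which $m\geq(d-76)b/N$. If $\Lambda=\Omega$, the theorem holds.

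Suppose $\Lambda\neq\Omega$. We claim that
\begin{equation}\label{cut}
\sum_{x\in\Lambda,\ y\notin\Lambda}p_{xy}\geq 1.
\end{equation}
For each positive value $c$ taken by the $p_{xy}$, consider the graph on $\Omega$ whose edges are the pairs with $p_{xy}=c$. It is $G$-invariant and regular of some degree $k_c\geq 1$, and $\sum_cck_c=1$. Its connected components form a system of blocks of size at least two. They correspond to an intermediate field of degree less than $N$, to which the induction hypothesis applies.

The component of $D\times_\Delta\Delta'$ defined by $\Lambda$ therefore maps onto the whole of the corresponding curve for that intermediate field. This means that $\Lambda$ meets every block. As $\Lambda\neq\Omega$, some block meets both $\Lambda$ and its complement. By Mader's theorem \cite[Lemma 3.3.3]{GR}, a finite connected vertex-transitive graph of degree $k_c$ cannot be disconnected by removing fewer than $k_c$ edges. So at least $k_c$ edges leave $\Lambda$. Multiplying by $c$ and summing gives (\ref{cut}).

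We conclude that $S\geq(d-76)b/N$. With (\ref{Supper}) this gives $d\leq 59N^2+76\leq 78N^2$, contrary to the hypothesis.
\eop

\begin{cor}\label{lowdegree}
Every splitting field of $\Sigma$ of degree $N\leq\sqrt d/9$ is of general type.
\end{cor}
\prf
Otherwise Theorem \ref{irreducible} shows that $D$ is reduced and that $D\times_\Delta\Delta_\xi$ is irreducible. By Lemma \ref{split}, this curve has at least $n$ components.
\eop

\textbf{Remark.} Theorem \ref{irreducible} fails for $N=d$. Let $h_d(x_0,x_1,x_2)$ be the equation of $\Delta$ and let $h_{d-1}$ be a general ternary form of degree $d-1$. The surface $h_d+x_3h_{d-1}=0$ in $\PP^3$ is rational and contains $\Delta$. Its projection from a general point onto the plane $x_3=0$ has degree $d$, and the preimage of $\Delta$ is reducible.

\section{Surfaces in the Brauer-Severi Fibration}\label{fibration}
A finite extension $F$ of $K$ splits $\Sigma$ exactly when the generic fiber of $\pi$ has an $F$-point. Our results can therefore be read as statements about surfaces mapping to $X$.

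\begin{theorem}\label{main}
Let $\Sigma$ be a division algebra of degree $n\geq 2$ over $\CC(\PP^2)$, ramified exactly along a very general curve of degree $d\geq 80$. Let $Z$ be a smooth projective surface that is not of general type. Let $h:Z\rightarrow\PP^2$ be a dominant morphism of degree $N$ that lifts to a rational map from $Z$ to the Brauer-Severi fibration $X$. Then the monodromy group of $h$ is not abelian, and
$$N>\frac{\sqrt d}{9},\qquad N\geq 2n,\qquad K_Z\cdot L\geq\Big(\frac{d^2}{900}-3\Big)N.$$
If $Z$ is rational, then moreover
$$h^1(Z,L)>\Big(\frac{d^2}{1800}-2\Big)N.$$
\end{theorem}
\prf
The field $\CC(Z)$ splits $\Sigma$. So $n$ divides $N$, and $N=n$ would make $\CC(Z)$ a maximal subfield. Corollary \ref{etale} excludes this case, as well as abelian monodromy. The bound $N>\sqrt d/9$ is Corollary \ref{lowdegree}. The bound on $K_Z\cdot L$ is Theorem \ref{slope}, since $b=K_Z\cdot L+3N$. For rational $Z$, Riemann-Roch gives $\chi(L)=1+2N-b/2$. As $h^0(Z,L)\geq 3$, we get $h^1(Z,L)\geq b/2-2N+2$.
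\eop

In particular $K_Z\cdot L>0$. So $-K_Z$ is not pseudo-effective, and $Z$ is not a del Pezzo, toric, K3 or abelian surface, whatever the degree of $h$.

The last inequality applies to every unirational parametrization of $X$. Restricting such a parametrization to a general plane and composing with $\pi$ gives a net of plane curves. The base points of this net, with their multiplicities, must fail to impose independent conditions, and the defect exceeds $d^2/1800-2$ times the topological degree of the map that the net defines.

\end{document}
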